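\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}

\begin{document}
\title{Cutoff-independent bounds on the strange partners of the LHCb pentaquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nucleon resonances $N(1875)$ and $N(2100)$ have been interpreted as $\Sigma^*K$ and $\Sigma K^*$ molecules in calculations with adjustable cutoffs. We show that the cutoff and the coupling constant can both be eliminated in favor of the measured mass of the $P_c(4312)$. The interactions are described by vector-meson exchange in a single-channel Hamiltonian with relativistic kinetic energy, with one coupling and one regulator for the strange and charmed sectors. For every coupling and every nonincreasing regulator that reproduce the $P_c(4312)$, we prove that the isospin-$1/2$ $\Sigma K^*$ and $\Sigma^*K^*$ systems are bound. At least one negative-parity state in each survives spin-spin, tensor and spin-orbit forces of any strength. If the regulator vanishes above 1.2~GeV, the levels of the central force lie at $2064$--$2087$ and $2244$--$2279$~MeV, and this force binds no state with isospin $3/2$ or with orbital excitation. An attractive spin-spin force such as the pion tail places the $\Sigma K^*$ state with $I(J^P)=1/2(3/2^-)$ at $2043$--$2087$~MeV. The $\Sigma^*K$ attraction exceeds $80\%$ of its critical strength and cannot produce a level below 1862~MeV, but our bounds do not decide whether it binds.
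\end{abstract}

\maketitle

\section{INTRODUCTION}

The LHCb Collaboration reported hidden-charm pentaquarks in 2015~\cite{LHCb15} and later resolved three narrow states, $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$~\cite{LHCb19}. They lie just below the $\Sigma_c\bar D$ and $\Sigma_c\bar D^*$ thresholds and are widely regarded as hadronic molecules. One may then ask whether the molecules survive when $c\bar c$ is replaced by $s\bar s$.

He~\cite{He17} studied this question with a one-boson-exchange kernel in a quasipotential Bethe-Salpeter equation. He obtained $\Sigma^*K$ and $\Sigma K^*$ bound states with $I(J^P)=1/2(3/2^-)$. The first was assigned to the $N(1875)$. The second was assigned to a structure at $2.08\pm0.04$~GeV in $\phi$ photoproduction~\cite{Kiswandhi}, called $N(2100)$ there and $N(2080)$ in later work. Each channel had its own free cutoff, and no property of the $P_c$ states entered the calculation. Six more bound states, with higher orbital angular momenta, were set aside because they move quickly with the cutoff.

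Related poles occur in unitarized and coupled-channel models~\cite{Oset,Khemchandani,He18} and in a quark model~\cite{Huang18}. The molecular assignment has been used to calculate decays~\cite{Lin} and, together with a $\Sigma^*K^*$ state $N(2270)$, to fit photoproduction data~\cite{Ben,Wu,Suo}. Such studies start by assuming that the molecules exist, and this assumption is still disputed. A QCD sum-rule study finds no $\Sigma K^*$ bound state with $J^P=3/2^-$~\cite{SumRule}. A recent calculation with $\rho$, $\omega$ and $\pi$ exchanges finds no $\Sigma^*K^*$ state with $I(J^P)=1/2(1/2^-)$~\cite{Huang26}. A search in $\psi(3686)$ decays gave only upper limits on the production of the two states of Ref.~\cite{He17}~\cite{BESIII}.

The analogy with the $P_c$ states does not settle the matter. The reduced mass of $\Sigma K^*$ is less than half that of $\Sigma_c\bar D$, while $\phi$ exchange adds only $57\%$ to the attraction at zero momentum transfer. The product of reduced mass and strength thus drops by a quarter.

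In this work we prove that the $\Sigma K^*$ and $\Sigma^*K^*$ systems are bound nevertheless, and we bound their masses. The only dynamical input is the $P_c$ spectrum, and the results hold for a whole class of regulators at once. To our knowledge, no such bounds have been given for these states. Calibration on a known molecule is an established idea; it is used, for instance, in Ref.~\cite{Yan} for a contact interaction with a fixed Gaussian regulator. Our main tool adapts the refined comparison theorems of Hall and Katatbeh~\cite{HallK} and their momentum-space version by Hall and Lucha~\cite{HallL}. Here the monotonicity needed in such theorems is proved for the vertex function, and the potential and kinetic energy are changed together.

Section~\ref{sec:L} fixes the couplings. Section~\ref{sec:I} defines the bound-state problem and derives the comparison inequalities, which are applied in Sec.~\ref{sec:R}. A summary closes the paper.

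\section{Effective Lagrangian}\label{sec:L}

We couple the vector mesons to conserved flavor currents with SU(3) symmetry and ideal mixing,
\begin{equation}
{\cal L}=-g\Big(\bm\rho_\mu\cdot\bm j^\mu_I+\tfrac12\,\omega_\mu j_q^\mu+\tfrac1{\sqrt2}\,\phi_\mu j_s^\mu\Big).
\end{equation}
The three currents carry the isospin, the net number of $u$ and $d$ quarks, and the net number of $s$ quarks of a hadron. The resulting couplings of $K$, $K^*$ and $\Sigma^*$ have the magnitudes used in Ref.~\cite{He17}, where $g\simeq6.1$.\footnote{Our signs follow from the charges. The $\Sigma^*$ couplings to $\omega$ and $\phi$ have the opposite signs in Ref.~\cite{He17}; these two exchanges cancel in the SU(3) limit. For the $\Sigma$ we use $F/(F+D)=1$ instead of $1.15$.} We leave $g$ arbitrary.

The static central potential is the same for all four $\Sigma^{(*)}K^{(*)}$ channels,
\begin{equation}
V(q)=\frac{g^2}{2}\left[\frac{f_I}{q^2+m_\rho^2}+\frac1{q^2+m_\omega^2}-\frac1{q^2+m_\phi^2}\right],
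\end{equation}
with $f_{1/2}=-2$ and $f_{3/2}=1$. For $\Sigma_c\bar D^{(*)}$ the last term is absent. As in Ref.~\cite{He17}, scalar and $J/\psi$ exchanges are omitted. Pseudoscalar exchange and the magnetic couplings give spin-dependent forces, which are added in Sec.~\ref{sec:spin}.

Units are GeV unless stated otherwise. We set $m_\rho^2=m_\omega^2=a=0.77^2$ and $m_\phi^2=b=1.02^2$. For $I=1/2$ we write $V=-w$, where the charmed and strange attractions are
\begin{equation}
w_c=\frac{g^2/2}{q^2+a},\qquad w_s=w_c+\frac{g^2/2}{q^2+b}.\label{eq:w}
\end{equation}
The isospin-averaged masses of $K$, $K^*$, $\Sigma$ and $\Sigma^*$ are $0.496$, $0.894$, $1.193$ and $1.385$. Those of $\bar D$, $\bar D^*$ and $\Sigma_c$ are $1.867$, $2.009$ and $2.454$.

\section{$\Sigma^*K$ and $\Sigma K^*$ interactions}\label{sec:I}

\subsection{Bound-state equation}

For a channel with masses $m_1$ and $m_2$, the Hamiltonian measured from threshold is
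\begin{equation}
H=T-FwF,\qquad T=\sum_{i=1,2}(E_i-m_i),\label{eq:H}
\end{equation}
where $E_i=\sqrt{p^2+m_i^2}$ and $w$ has the kernel $w(|\bm p-\bm p'|)$. Integrals over $\bm p$ carry the measure $d^3p/(2\pi)^3$. This instantaneous equation replaces the spectator equation of Ref.~\cite{He17}.

As in that work, the regulator acts on the relative momentum and there is no form factor for the exchanged meson. We allow \emph{any} nonzero, nonincreasing, square-integrable function $F(p)$ with $0\le F\le1$. Sharp, Gaussian and higher exponential cutoffs are included.

We give the word ``partner'' the following meaning: $g$ and $F$ are the same in both sectors, and the $P_c(4312)$ is the $\Sigma_c\bar D$ ground state of Eq.~(\ref{eq:H}). Its central mass~\cite{LHCb19} corresponds to a binding energy $B_c\simeq9$~MeV, and we allow
\begin{equation}
8.5~{\rm MeV}\le B_c\le10~{\rm MeV}.\label{eq:input}
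\end{equation}
For every $F$ and $B_c$ there is exactly one $g^2$ that meets this condition.

Define
\begin{equation}
G(B)=\frac1{T+B},\quad U=F\sqrt G,\quad {\cal K}(B)=UwU.
\end{equation}
Since $w$ is bounded and $U$ is square integrable, $\cal K$ is compact for all $B\ge0$. It is positive semidefinite, because a Yukawa potential is positive in coordinate space, and its kernel is nonnegative.

Let $\nu(B)$ be its largest eigenvalue, which is continuous and decreasing in $B$. By the Birman-Schwinger principle~\cite{Schwinger,Weinberg}, a bound state exists if and only if $\nu(0)>1$, and the ground-state binding energy solves $\nu(B)=1$. Thus $\nu(0)$ is the strength of the attraction in units of the critical strength. We shall use the fact that the norm of a nonnegative kernel cannot decrease when the kernel is increased pointwise.

\subsection{Comparison of two channels}

The partial-wave kernels are $w^\ell(p,p')=\frac12\int_{-1}^1 w\,P_\ell(\cos\theta)\,d\cos\theta$.

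\emph{Lemma.} Let two channels have the same $F$, and let $w_1$ and $w_2$ be positive sums of Yukawa potentials. Suppose that, on the support of $F$,
\begin{equation}
w_2^0(p,p')\ge h(p)\,w_1^0(p,p')\,h(p')\label{eq:hw}
\end{equation}
for a bounded $h\ge0$, and that for all $k$ in this support
\begin{equation}
{\cal I}(k)=\int_0^k\! dp\,p^2\big[h^2G_2(B_2)-\lambda G_1(B_1)\big]\ge0.\label{eq:cum}
\end{equation}
Then $\nu_2(B_2)\ge\lambda\nu_1(B_1)$. The inequality is strict if ${\cal I}(k)>0$ for all $k>0$.

\emph{Proof.} The convolution of two nonnegative, radially nonincreasing functions is again of this type. Indeed, each is a positive superposition of indicator functions of balls, and the overlap of two balls decreases with the distance between their centers.

Now ${\cal K}_1^{\,j}U_1=U_1\Gamma_j$, with $\Gamma_0=1$ and $\Gamma_{j+1}=w_1*(U_1^2\Gamma_j)$. Hence every $\Gamma_j$ is radial and nonincreasing. The modulus of a leading eigenvector is also a leading eigenvector, and it overlaps with $U_1$. Therefore $U_1\Gamma_j/\nu_1^j$ converges to a nonzero leading eigenvector $U_1\Gamma$, where the vertex function $\Gamma\ge0$ is radial and nonincreasing. In particular, $\nu$ is always attained in the S wave.

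Put $u=U_1^2\Gamma$, so that $w_1u=\nu_1\Gamma$. Also put $\tilde u=h^2U_2^2\Gamma$, $Z=\langle u,\Gamma\rangle$ and $\tilde Z=\langle\tilde u,\Gamma\rangle$. The Cauchy-Schwarz inequality for the positive form $w_1$ gives
\begin{equation}
\langle\tilde u,w_1\tilde u\rangle\ge\frac{\langle\tilde u,w_1u\rangle^2}{\langle u,w_1u\rangle}=\nu_1\frac{\tilde Z^2}{Z}.
\end{equation}
The trial vector $\chi=hU_2\Gamma$ has squared norm $\tilde Z$, and Eq.~(\ref{eq:hw}) gives $\langle\chi,{\cal K}_2\chi\rangle\ge\langle\tilde u,w_1\tilde u\rangle$. It follows that $\nu_2\ge\nu_1\tilde Z/Z$. Finally,
\begin{equation}
\tilde Z-\lambda Z=\int\frac{p^2dp}{2\pi^2}\,F^2\Gamma^2\,(h^2G_2-\lambda G_1).
\end{equation}
The nonincreasing function $F^2\Gamma^2$ is a positive superposition of steps $\theta(k-p)$. The right-hand side is therefore a positive superposition of the ${\cal I}(k)$, which proves the lemma.

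Neither $g$ nor the shape of $F$ appears in conditions (\ref{eq:hw}) and (\ref{eq:cum}).

\subsection{Kinetic energies and kernels}

With $x=p^2$, define
\begin{equation}
n(x)=\frac{x}{T}=\left[\frac1{E_1+m_1}+\frac1{E_2+m_2}\right]^{-1}.
\end{equation}
Each $E_i+m_i$ is increasing and concave in $x$, and so is their harmonic mean $2n$. In terms of the reduced mass $\mu$,
\begin{equation}
n(0)=2\mu,\qquad n'(0)=\tfrac12\mu^2(m_1^{-3}+m_2^{-3}).\label{eq:tan}
\end{equation}
The logarithmic derivative $n'/n$ is a weighted average of the two numbers $1/[2E_i(E_i+m_i)]$. Every strange constituent is lighter than every charmed one, so \emph{the ratio $n_s/n_c$ increases with $x$}. Moreover,
\begin{equation}
\frac{2n_s'}{n_s}\le\frac1{x+2m_K^2}\le\frac1{x+a/4}.\label{eq:nlog}
\end{equation}

The function $\sqrt{x+m^2}-m$ is decreasing and convex in $m$. The mass pair $(0.894,0.987)$ has the same sum as $(0.496,1.385)$ and a smaller spread, and $0.987<m_\Sigma$. Hence
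\begin{equation}
T_{\Sigma K}\ge T_{\Sigma^*K}\ge T_{\Sigma K^*}\ge T_{\Sigma^*K^*}.\label{eq:order}
\end{equation}
The binding energies are ordered in the opposite way.

For the kernels, let $s=p^2+p'^2$ and $t=2pp'\le s$. The angular average in Eq.~(\ref{eq:w}) gives
\begin{equation}
\frac{w_s^0}{w_c^0}=1+\frac{{\rm artanh}[t/(s+b)]}{{\rm artanh}[t/(s+a)]}.
\end{equation}
Because ${\rm artanh}\,y$ has nonnegative Taylor coefficients, its logarithm is convex in $\ln y$. The ratio therefore decreases with $t$ at fixed $s$. Taking $t=s$ and $t\to0$, we find
\begin{align}
&R(s/2)\le\frac{w_s^0}{w_c^0}\le1+\frac{s+a}{s+b},\label{eq:ratio}\\
&R(x)=1+\frac{\ln(1+4x/b)}{\ln(1+4x/a)}.
\end{align}

To study $R$, put $v=\ln(1+4x/a)$. Then
\begin{equation}
R=1+\int_0^1\!\sigma(\xi v)\,d\xi,\qquad\sigma(v)=\frac{ae^v}{b-a+ae^v}.
\end{equation}
Since $\sigma\ge a/b>1/2$, we have $\sigma'=\sigma(1-\sigma)>0$ and $\sigma''=\sigma'(1-2\sigma)<0$. So $R$ is increasing and concave in $v$. In terms of $x$ this implies
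\begin{equation}
R'>0,\qquad R''\le-\frac{R'}{x+a/4}.\label{eq:Rconc}
\end{equation}
Equations (\ref{eq:nlog}) and (\ref{eq:Rconc}) show that \emph{the product $Rn_s$ is concave in $x$}. Concavity of $R$ also gives $R(s/2)\ge[R(p^2)R(p'^2)]^{1/2}$, so that
\begin{equation}
w_s^0(p,p')\ge\sqrt{R(p^2)}\;w_c^0(p,p')\sqrt{R(p'^2)}.\label{eq:low}
\end{equation}
For $p,p'\le p^{\max}\equiv1.2$, the upper bound in Eq.~(\ref{eq:ratio}) gives
\begin{equation}
w_s^0\le\kappa\,w_c^0,\qquad\kappa=1.89.\label{eq:up}
\end{equation}

\subsection{Criterion for binding}\label{sec:crit1}

Apply the lemma with $\Sigma_c\bar D$ at binding energy $B$ as channel 1, a strange channel at threshold as channel 2, and $h^2=R$. Let $\gamma^2=2\mu_cB$, where $2\mu_c=2.1206$. Since $n_c\ge2\mu_c$,
\begin{equation}
p^2G_c=n_c-\frac{n_c^2B}{x+n_cB}\le n_c-\frac{2\mu_c\gamma^2}{x+\gamma^2}.\label{eq:Gc}
\end{equation}
With $(y)_+=\max(y,0)$, it follows that
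\begin{align}
{\cal I}(k)&\ge{\cal G}(k)-\int_0^k\!dp\,(\lambda n_c-Rn_s)_+,\label{eq:gain}\\
{\cal G}(k)&=2\lambda\mu_c\gamma\arctan(k/\gamma).
\end{align}

By concavity and Eq.~(\ref{eq:tan}), $n_c\le\bar n=2.121+0.125x$. The function
\begin{equation}
\Delta(x)=(\lambda\bar n-Rn_s)_+
\end{equation}
is convex in $x$ and lies below its chords. Let $\Delta_0,\dots,\Delta_4$ be upper bounds on its values at $p=0$, $0.3$, $0.6$, $0.9$ and $1.2$. In both cases considered below, $\Delta_0$ is the largest and $\Delta_4=0$.

Because $Rn_s/n_c$ increases, $\Delta_4=0$ implies that the integrand in Eq.~(\ref{eq:gain}) vanishes for all $p\ge1.2$. Integrating the chords over $p$, we see that the integral is at most $\min(\Delta_0k,A)$ for any
\begin{equation}
A\ge0.3\left(\tfrac23\Delta_0+\tfrac89\Delta_1+\tfrac{44}{45}\Delta_2+\tfrac{104}{105}\Delta_3\right).
\end{equation}
The function $\cal G$ is increasing and concave, with ${\cal G}(0)=0$. It exceeds $\min(\Delta_0k,A)$ for all $k>0$ as soon as it does so at $k=A/\Delta_0$. We conclude that
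\begin{equation}
{\cal G}(A/\Delta_0)>A\quad\Longrightarrow\quad\nu_s(0)>\lambda\,\nu_c(B).\label{eq:crit1}
\end{equation}

\subsection{Criterion for a lower bound on the mass}\label{sec:crit2}

Now let $F$ vanish above $p^{\max}$. Take the strange channel at binding energy $B_s$ as channel 1 and the charmed channel at $B$ as channel 2, with $h^2=1/\kappa$ and $\lambda=1$. The integrand in Eq.~(\ref{eq:cum}) has the sign of
\begin{equation}
\frac{n_c}{n_s}-\kappa+\frac{B_s-\kappa B}{T_c}.\label{eq:sign}
\end{equation}
For $B_s\ge\kappa B$ this expression decreases with $p$. It is then enough to check ${\cal I}(p^{\max})\ge0$. Writing $\Phi(B)=\int_0^{p^{\max}}dp\,p^2G(B)$, we obtain, for $B_s\ge\kappa B$,
\begin{equation}
\Phi_c(B)\ge\kappa\,\Phi_s(B_s)\quad\Longrightarrow\quad\nu_s(B_s)\le\nu_c(B).\label{eq:crit2}
\end{equation}

The integrand $p^2G=nx/(x+nB)$ increases with $n$. Replacing $n$ by its chord on $0\le x\le1.44$ bounds $\Phi$ from below, and replacing it by its tangent at $x=0$ bounds $\Phi$ from above. For $n=\alpha+\beta x$ the integral is
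\begin{equation}
\Phi=\frac{(\alpha-\beta\zeta^2)[k-\zeta\arctan(k/\zeta)]+\beta k^3/3}{1+\beta B},\label{eq:Phi}
\end{equation}
with $k=p^{\max}$ and $\zeta^2=\alpha B/(1+\beta B)$.

\section{Analytical results}\label{sec:R}

\emph{Theorem.} Let $g$ and $F$ be any coupling and regulator for which the $\Sigma_c\bar D$ binding energy satisfies Eq.~(\ref{eq:input}). The central interaction then has the following properties.
\begin{itemize}
\item[(i)] The $I=1/2$ $\Sigma^*K$ attraction has $\nu(0)>0.8$.
\item[(ii)] The $I=1/2$ $\Sigma K^*$ and $\Sigma^*K^*$ channels each have an S-wave bound state.
\item[(iii)] No $\Sigma^{(*)}K^{(*)}$ channel has a bound state with $I=3/2$.
\end{itemize}
If in addition $F$ vanishes above $1.2$~GeV, then:
\begin{itemize}
\item[(iv)] The binding energies do not exceed 19~MeV for $\Sigma K$ and $\Sigma^*K$, 23~MeV for $\Sigma K^*$, and 35~MeV for $\Sigma^*K^*$.
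\item[(v)] In all four channels, every partial wave with $\ell\ge1$ has $\nu^\ell(0)<0.48$ and is unbound.
\end{itemize}

The proof occupies the next three subsections. It needs only the values of elementary functions collected in Tables~\ref{tab:1} and \ref{tab:2}.

\begin{table}[h]
\caption{Input to Eq.~(\ref{eq:crit1}). The $\Delta_j$ are rounded upward, with $\lambda=0.8$ for $\Sigma^*K$ and $\lambda=1$ for $\Sigma K^*$.\label{tab:1}}
\begin{tabular}{c|ccccc}\hline\hline
$p$ & 0 & 0.3 & 0.6 & 0.9 & 1.2\\\hline
$R$ & 1.5699 & 1.6263 & 1.7051 & 1.7579 & 1.7916\\
$\bar n$ & 2.1210 & 2.1323 & 2.1660 & 2.2223 & 2.3010\\
$n_{\Sigma^*K}$ & 0.7304 & 0.7773 & 0.8848 & 1.0146 & 1.1520\\
$n_{\Sigma K^*}$ & 1.0221 & 1.0449 & 1.1075 & 1.1983 & 1.3073\\\hline
$\Delta_j(\Sigma^*K)$ & 0.551 & 0.443 & 0.225 & 0 & 0\\
$\Delta_j(\Sigma K^*)$ & 0.517 & 0.434 & 0.278 & 0.117 & 0\\\hline\hline
\end{tabular}
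\end{table}

\begin{table}[h]
\caption{Bounds from Eq.~(\ref{eq:Phi}). The line $\alpha+\beta x$ lies below the chord of $n$ for the charmed channels and above the tangent for the strange ones. The last two rows are used in Sec.~\ref{sec:spin}.\label{tab:2}}
\begin{tabular}{c|ccccc}\hline\hline
Channel & $n(1.44)$ & $\alpha$ & $\beta$ & $B$ (MeV) & $\Phi$\\\hline
$\Sigma_c\bar D$ & 2.2854 & 2.120 & 0.114 & 10 & $>2.157$\\
$\Sigma K^*$ & 1.3073 & 1.023 & 0.260 & 23 & $<1.139$\\
$\Sigma^*K^*$ & 1.3715 & 1.087 & 0.263 & 35 & $<1.139$\\\hline
$\Sigma_c\bar D^*$ & 2.3654 & 2.209 & 0.108 & 23 & $>2.014$\\
$\Sigma K^*$ & 1.3073 & 1.023 & 0.260 & 44 & $<1.054$\\\hline\hline
\end{tabular}
\end{table}

\subsection{$\Sigma^*K$ interaction}

Choose $\lambda=0.8$ and $B=8.5$~MeV, so that $\gamma=0.1343$ and $\nu_c(B)\ge1$. Table~\ref{tab:1} allows $A=0.295$, and
\begin{equation}
{\cal G}(A/\Delta_0)={\cal G}(0.535)=0.302>A.
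\end{equation}
Equation~(\ref{eq:crit1}) proves (i).

For the mass bound take $B=10$~MeV, so that $\nu_c(B)\le1$, and $B_s=19~{\rm MeV}>\kappa B$. At $p^{\max}$ we have $n_c/n_s=2.2854/1.1520>\kappa$. Expression~(\ref{eq:sign}) is thus positive throughout, and $\nu_s(B_s)\le1$. By Eq.~(\ref{eq:order}) the same holds for $\Sigma K$. This proves the first part of (iv).

An S-wave $\Sigma^*K$ state has $J^P=3/2^-$. If it is bound, it lies between 1862 and 1881~MeV, as required for the $N(1875)$. If it is not, an increase of the attraction by $25\%$ is enough to bind it.

A $\Sigma K$ level cannot lie below 1670~MeV. The $N(1535)$, which is counted among the strange partners in Ref.~\cite{Suo}, therefore cannot be a single-channel $\Sigma K$ partner of the $P_c(4312)$ in this model.

\subsection{$\Sigma K^*$ and $\Sigma^*K^*$ interactions}

Choose $\lambda=1$ and $B=6.5$~MeV, so that $\gamma=0.1174$. Table~\ref{tab:1} allows $A=0.336$, and
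\begin{equation}
{\cal G}(A/\Delta_0)={\cal G}(0.650)=0.347>A.
\end{equation}
Hence $\nu_{\Sigma K^*}(0)>\nu_c(6.5~{\rm MeV})\ge1$, and $\Sigma K^*$ is bound. Equation~(\ref{eq:order}) extends this to $\Sigma^*K^*$ and proves (ii).

This part needs only $B_c\ge6.5$~MeV. It also remains true if $g$, $F$ or the $\phi$ coupling is larger in the strange sector, since each of these changes increases the kernel pointwise.

Three effects together compensate for the small reduced mass. The $P_c(4312)$ has a finite binding energy, which gives the term $\cal G$. The relative weight of $\phi$ exchange grows with momentum, as expressed by $R$. Finally, the relativistic kinetic energies of the two sectors approach each other at large momentum.

For the masses, Table~\ref{tab:2} gives $1.139\,\kappa<2.153<2.157$. Equation~(\ref{eq:crit2}) then completes the proof of (iv). The levels of the central force obey
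\begin{align}
2064~{\rm MeV}&\le M_0(\Sigma K^*)<2087~{\rm MeV},\label{eq:win}\\
2244~{\rm MeV}&\le M_0(\Sigma^*K^*)<2279~{\rm MeV}.
\end{align}
These intervals contain the masses 2080 and 2270~MeV adopted as input in Ref.~\cite{Suo}. If $\Sigma^*K$ is bound at 1875~MeV, Eq.~(\ref{eq:order}) lowers the upper limits to 2081 and 2273~MeV.

The restriction to $p\le1.2$~GeV is compatible with the physical coupling. Jensen's inequality gives
\begin{equation}
w_c^0\ge\frac{g^2/2}{s+a}\ge\frac{g^2a/2}{(p^2+a)(p'^2+a)},
\end{equation}
and the last kernel has rank one. We also have $p^2G_c\ge2\mu_cx/(x+\gamma^2)$. For a sharp cutoff at $1.2$~GeV it follows that
\begin{equation}
\nu_c(B)\ge\frac{g^2\mu_ca}{2\pi^2}\left[\int_0^{1.2}\!\frac{dp}{(p^2+a)^2}-\frac{\pi\gamma}{2a^2}\right].
\end{equation}
The integral equals $1.593$, and the bound exceeds $1.1$ for $g=6.1$ and $B=10$~MeV. With this coupling, the sharp cutoff that reproduces the $P_c(4312)$ thus lies below $1.2$~GeV.

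\subsection{Other quantum numbers}

For $I=3/2$ the potential in coordinate space is
\begin{equation}
V(r)=\frac{g^2}{8\pi r}\left(2e^{-\sqrt a\,r}-e^{-\sqrt b\,r}\right)>0.
\end{equation}
Therefore $T+FVF\ge0$, which proves (iii).

For $I=1/2$, an exchange of mass $m$ contributes $g^2Q_\ell(1/y)/(2t)$ to $w^\ell$. Here $y=t/(s+m^2)$, and the Legendre functions of the second kind satisfy $0<Q_\ell\le Q_1$ for $\ell\ge1$. The inequality of the arithmetic and geometric means gives
\begin{equation}
y\le\tau(p)\tau(p'),\qquad\tau^2=\frac{x}{x+a/2}<0.83
\end{equation}
for momenta below $p^{\max}$.

In this range $Q_1\le yQ_0/2$. To see this, use $Q_0={\rm artanh}\,y$ and $Q_1=Q_0/y-1$, which turn the claim into $(1-y^2/2)\,{\rm artanh}(y)/y\le1$. As a series in $y^2$, the left-hand side has positive coefficients from second order on, so it is convex in $y^2$. It equals $1$ at $y=0$ and $0.94$ at $y=0.83$, and the claim follows.

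Combining this with Eq.~(\ref{eq:up}), we have $w_s^\ell\le\frac\kappa2\tau(p)\tau(p')w_c^0$. A pointwise comparison with ${\cal K}_c(B_c)$, whose norm is $1$, gives
\begin{equation}
\nu^\ell_s(0)\le\frac\kappa2\max_{p\le p^{\max}}\tau^2\,\frac{T_c+B_c}{T_s}.
\end{equation}
By Eq.~(\ref{eq:order}) and Table~\ref{tab:2}, $n_s\le1.372$ and $n_s/n_c\le0.601$ in all four channels. Hence
\begin{equation}
\nu_s^\ell(0)\le0.945\max_{x\le1.44}\frac{0.601x+0.0138}{x+a/2}<0.48.
\end{equation}
This proves (v) and completes the proof of the theorem.

None of the six additional states in Ref.~\cite{He17} can be formed in an S wave. Once the central force is calibrated on the $P_c(4312)$, it is repulsive for those with $I=3/2$ and supplies less than half of the critical attraction for the others. Such states could only be generated by other forces.

\subsection{Spin-dependent forces}\label{sec:spin}

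Add to the strange Hamiltonian any compact Hermitian operator $V_{\rm sd}$ that conserves isospin, angular momentum and parity, and whose trace over the constituent spins vanishes. Regulated spin-spin, tensor and spin-orbit forces are of this kind, whatever their strength and whether or not their contact terms are subtracted. Let $M_J$ be the lowest energy with $I=1/2$ and spin-parity $J^-$.

\emph{Corollary 1.} For $\Sigma K^*$,
\begin{equation}
\tfrac13\big(M_{1/2}+2M_{3/2}\big)\le M_0<2087~{\rm MeV},
\end{equation}
and for $\Sigma^*K^*$,
\begin{equation}
\tfrac16\big(M_{1/2}+2M_{3/2}+3M_{5/2}\big)\le M_0<2279~{\rm MeV}.
\end{equation}
In particular, at least one state of each multiplet is bound.

\emph{Proof.} Use as a trial state the S-wave ground state of the central force, multiplied by a spin state of total spin $J$. This gives $M_J\le M_0+\delta_J$, where $\delta_J$ is the expectation value of $V_{\rm sd}$. The vanishing trace means that $\sum_J(2J+1)\delta_J=0$, and the inequalities follow. A compact perturbation does not move the continuum threshold, so an energy below threshold belongs to a bound state.

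Which spin is bound depends on the sign of the spin-spin force. For $I=1/2$, the Yukawa tail of pion exchange has the form $-C\,\bm S_1\cdot\bm S_2/(q^2+m_\pi^2)$ with $C>0$. It is attractive in the $\Sigma K^*$ and $\Sigma_c\bar D^*$ channels with $J=3/2$. Removing the contact term in this way leads to the assignment $3/2^-$ for the $P_c(4440)$~\cite{Liu}. That state is bound by about 23~MeV.

\emph{Corollary 2.} Let $F$ vanish above $1.2$~GeV. Suppose that $V_{\rm sd}$ is a spin-spin force which, for $J=3/2$, is an attractive sum of Yukawa potentials in both $\Sigma K^*$ and $\Sigma_c\bar D^*$. Suppose also that it is at most $1.89$ times as strong in the former as in the latter, and that the $\Sigma_c\bar D^*$ state with $J=3/2$ is bound by at most 23~MeV. Then a $\Sigma K^*$ bound state with $I(J^P)=1/2(3/2^-)$ exists, and
\begin{equation}
2043~{\rm MeV}\le M_{3/2}<2087~{\rm MeV}.\label{eq:32}
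\end{equation}

\emph{Proof.} Existence follows from (ii), since the added force is attractive. The total potentials are still positive sums of Yukawa potentials and still obey Eq.~(\ref{eq:up}). We may thus apply Eq.~(\ref{eq:crit2}) with $B=23$~MeV and $B_s=44~{\rm MeV}>\kappa B$. The last two rows of Table~\ref{tab:2} give $1.054\,\kappa<2.014$, which proves the lower limit.

The interval (\ref{eq:32}) lies inside the range $2.08\pm0.04$~GeV found for $J^P=3/2^-$ in $\phi$ photoproduction~\cite{Kiswandhi}. No datum on that structure has been used. If the spin-spin force has the opposite sign, the same proof applies to $J=1/2$.

\section{SUMMARY}

We have studied the strange partners of the LHCb pentaquarks without choosing a cutoff. Within the vector-exchange Hamiltonian (\ref{eq:H}), the mass of the $P_c(4312)$ forces the $\Sigma K^*$ and $\Sigma^*K^*$ systems to be bound, for every coupling and every nonincreasing regulator. Spin-dependent forces cannot remove either multiplet entirely.

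For regulators supported below 1.2~GeV, the central levels lie within 23 and 35~MeV of their thresholds, and only isospin-$1/2$ S waves are bound by the central force. With a spin-spin force of the sign of the pion tail, the $\Sigma K^*$ state proposed in Ref.~\cite{He17} follows with its quantum numbers and with a mass between 2043 and 2087~MeV.

For the $N(1875)$ our result is weaker. We have proved that the $\Sigma^*K$ attraction exceeds $80\%$ of the critical value and that a bound state, if present, has the right mass. We have not proved that it is present.

These are exact statements about a model, and three limitations should be kept in mind. First, the equality of $g$ and $F$ in the two sectors is a hypothesis, and the margin in the $\Sigma K^*$ existence proof is small. At $k=1.2$~GeV and $B_c=9$~MeV, the two terms in Eq.~(\ref{eq:cum}) differ by about $5\%$. A softer strange regulator, an additional attraction in the charmed channel, or a value of $B_c$ at the low end of the LHCb systematic range could remove the guarantee.

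Second, open channels are omitted. The $\Sigma^*K$ channel moved the shallow $\Sigma K^*$ pole of Ref.~\cite{He17} by about 1~MeV or less, but our bounds do not control such shifts.

Third, the $K^*$ and $\Sigma^*$ are treated as stable, although their widths are comparable to the intervals above. Extending the comparison to open channels and unstable constituents would turn these bounds on energy levels into bounds on resonance poles.

\begin{thebibliography}{99}
\bibitem{LHCb15} R. Aaij {\it et al.} (LHCb Collaboration), Phys. Rev. Lett. {\bf 115}, 072001 (2015).
\bibitem{LHCb19} R. Aaij {\it et al.} (LHCb Collaboration), Phys. Rev. Lett. {\bf 122}, 222001 (2019).
\bibitem{He17} J. He, Phys. Rev. D {\bf 95}, 074031 (2017), arXiv:1701.03738.
\bibitem{Kiswandhi} A. Kiswandhi, S. N. Yang, and Y. B. Dong, Phys. Rev. C {\bf 94}, 015202 (2016).
\bibitem{Oset} E. Oset and A. Ramos, Eur. Phys. J. A {\bf 44}, 445 (2010).
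\bibitem{Khemchandani} K. P. Khemchandani, H. Kaneko, H. Nagahiro, and A. Hosaka, Phys. Rev. D {\bf 83}, 114041 (2011).
\bibitem{He18} J. He, H. Huang, D. Y. Chen, and X. Zhu, arXiv:1804.09383.
\bibitem{Huang18} H. Huang, X. Zhu, and J. Ping, arXiv:1803.05267.
\bibitem{Lin} Y. H. Lin, C. W. Shen, and B. S. Zou, arXiv:1805.06843.
\bibitem{Ben} D. Ben, A. C. Wang, F. Huang, and B. S. Zou, arXiv:2302.14308.
\bibitem{Wu} S. M. Wu, F. Wang, and B. S. Zou, arXiv:2306.15385.
\bibitem{Suo} J. C. Suo, D. Ben, and B. S. Zou, arXiv:2504.05811.
\bibitem{SumRule} {\it Strange pentaquark molecules in QCD sum rules}, arXiv:2510.13548.
\bibitem{Huang26} Y. Huang, D. Jiang, F. Zhang, and B. N. Zhang, arXiv:2604.22359.
\bibitem{BESIII} M. Ablikim {\it et al.} (BESIII Collaboration), arXiv:2610.34706.
\bibitem{Yan} M. J. Yan, F. Z. Peng, and M. Pavon Valderrama, arXiv:2304.14855.
\bibitem{HallK} R. L. Hall and Q. D. Katatbeh, arXiv:math-ph/0208047.
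\bibitem{HallL} R. L. Hall and W. Lucha, arXiv:math-ph/0702047.
\bibitem{Schwinger} M. Sh. Birman, Mat. Sb. {\bf 55}, 125 (1961); J. Schwinger, Proc. Natl. Acad. Sci. USA {\bf 47}, 122 (1961).
\bibitem{Weinberg} S. Weinberg, Phys. Rev. {\bf 131}, 440 (1963).
\bibitem{Liu} M. Z. Liu, T. W. Wu, M. S\'anchez S\'anchez, M. Pavon Valderrama, L. S. Geng, and J. J. Xie, Phys. Rev. D {\bf 103}, 054004 (2021).
\end{thebibliography}

\end{document}
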